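\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\newtheorem*{remark*}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fe}{\mathfrak e}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\AV}{\mathrm{As}\mathcal V}
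\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Dix}{Dix}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\WF}{WF}

\begin{document}

\title[Whittaker functionals and Dixmier supports]{Algebraic Whittaker functionals and the Dixmier support of Harish-Chandra modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gourevitch and Sahi proved that the associated variety of a Harish-Chandra module of a quasi-split group determines which characters of the Iwasawa subalgebra $\fn$ occur as its quotients. We extend this from characters to all coadjoint orbits of $\fn$, and to all real reductive groups. For a character of an arbitrary unipotent subalgebra we prove the corresponding criterion in general position, and we show that general position cannot be dropped. We also give a dimension formula for algebraic generalized Whittaker functionals, and compute the associated variety of every Jacquet restriction. The proofs use reduction modulo $p$.
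\end{abstract}
\maketitle

\section{Introduction}

Let $G=KAN$ be an Iwasawa decomposition of a real reductive group in the sense of \cite[\S 2.1]{Wal}, with Cartan involution $\theta$. The group need not be quasi-split or linear. Gothic letters denote complexified Lie algebras. We write $G_\C$ for the adjoint group of $\g$, $N_\C$ for its connected subgroup with Lie algebra $\fn$, and $K_\C$ for the complexification of the identity component of $K$. For a subspace $\fq\subset\g$, the restriction map $\g^*\to\fq^*$ is denoted by $pr_{\fq^*}$.

Throughout, $M$ is a Harish-Chandra module, that is, a finitely generated admissible $(\g,K)$-module. Its associated variety $\AV(M)$ lies in $\cN_\theta=\cN\cap\fk^\perp$, where $\cN\subset\g^*$ is the nilpotent cone.

A \emph{unipotent datum} $(\fu,\psi)$ consists of a complex subalgebra $\fu\subset[\g,\g]$ whose elements are ad-nilpotent, and a character $\psi$ of $\fu$. We usually omit $\fu$ from the notation, and write $g\psi$ for the conjugate of the datum by $g\in G_\C$. Put
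\[
Wh'_\psi(M):=\Hom_\fu(M,\psi),\qquad \Phi_\psi(M):=\{\xi\in\AV(M):\xi|_\fu=\psi\}.
\]
Dimensions take values in $\{0,1,\dots,\infty\}$. The main theorem of Gourevitch and Sahi \cite[Theorem A]{GS} states that, when $G$ is quasi-split and $\fu=\fn$,
\begin{equation}\label{=GS}
Wh'_\psi(M)\neq0\iff\Phi_\psi(M)\neq\emptyset .
\end{equation}
Their proof uses the geometric Jacquet functor of \cite{ENV} and the results of \cite{Gin} on nearby cycles.

The case $\psi=0$ of \eqref{=GS} is Casselman's theorem \cite{Cas}. Non-degenerate characters of $\fn$ were treated by Kostant \cite{Kos}, and for general $G$ by Matumoto \cite{Mat88}. For non-degenerate characters of other nilradicals there is a necessary condition in terms of the annihilator of $M$ \cite{Mat87}, and there are precise results for highest weight modules \cite{Mat90,Yam,Los}. Much of the work following \cite{GS} concerns continuous functionals; see \cite{GGS} and the survey \cite{GS19}.

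Here we stay with Harish-Chandra modules and go beyond \eqref{=GS} in two directions. Characters of $\fn$ are its zero-dimensional coadjoint orbits, and we first allow arbitrary orbits. We then allow arbitrary unipotent data.

\subsection{Main results}

We recall Dixmier's form of the orbit method \cite[Chapter 6]{Dix}. Every $\lambda\in\fn^*$ has a polarization, that is, a subalgebra $\fu\subset\fn$ which is a maximal isotropic subspace for $\lambda([\cdot,\cdot])$. The module $U(\fn)\otimes_{U(\fu)}\C_\lambda$ is simple, and its annihilator $I_\lambda$ is a maximal ideal that does not depend on $\fu$. The map $\lambda\mapsto I_\lambda$ is continuous and induces a bijection from $\fn^*/N_\C$ onto the set of primitive ideals of $U(\fn)$. So every two-sided ideal $I\subset U(\fn)$ defines a closed $N_\C$-stable set
\[
\Dix(I):=\{\lambda\in\fn^*:I\subset I_\lambda\},\qquad\text{and}\qquad \Dix(I_\lambda)=N_\C\lambda .
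\]
For a closed subvariety $X$ of a vector space, the asymptotic cone $\Cone(X)$ is the zero set of the top degree parts of the polynomials vanishing on $X$. It has the same dimension as $X$, and is empty only if $X$ is.

\begin{introthm}\label{thm:Main}
For every two-sided ideal $I\subset U(\fn)$, the associated variety of the finitely generated $\fn$-module $M/IM$ is
\[
\AV_\fn(M/IM)=\Cone\big(pr_{\fn^*}(\AV(M))\cap\Dix(I)\big).
\]
In particular,
\begin{equation}\label{=supp}
\{\lambda\in\fn^*:I_\lambda M\neq M\}=N_\C\cdot pr_{\fn^*}(\AV(M)).
\end{equation}
\end{introthm}

We call the left side of \eqref{=supp} the \emph{Dixmier support} of $M$. If $\lambda$ is a character then $I_\lambda$ is its kernel in $U(\fn)$. Thus intersecting \eqref{=supp} with the space of characters gives \eqref{=GS} for $\fu=\fn$, now for every $G$. The theorem also gives the Gelfand-Kirillov dimension of $M/IM$. The Dixmier support need not be closed: for the degenerate principal series of $GL(3,\R)$ considered in \cite[\S3.3.1]{GS}, it contains all two-dimensional orbits but not all characters.

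\begin{introthm}\label{thm:Wh}
Let $(\fu,\psi)$ be any unipotent datum.
\begin{enumerate}[(a)]
\item \label{it:isol} $\dim Wh'_\psi(M)$ is at least the number of isolated points of $\Phi_\psi(M)$.
\item \label{it:gen} There is a dense Zariski open subset $G^\circ\subset G_\C$ at every point of which the function $g\mapsto\dim Wh'_{g\psi}(M)$ takes its maximal value $r_\psi(M)$, and such that for all $g\in G^\circ$
\begin{align*}
Wh'_{g\psi}(M)\neq0&\iff\Phi_{g\psi}(M)\neq\emptyset,\\
\dim Wh'_{g\psi}(M)<\infty&\iff\Phi_{g\psi}(M)\text{ is finite}.
\end{align*}
\end{enumerate}
\end{introthm}

Thus $M$ has a non-zero functional for some conjugate of $\psi$ if and only if $\Phi_{g\psi}(M)$ is non-empty for generic $g$. Part \eqref{it:isol} needs no genericity. For $\fu=\fn$ the set $\Phi_\psi(M)$ is always finite, so it sharpens the existence statement in \eqref{=GS} to $\dim Wh'_\psi(M)\geq|\Phi_\psi(M)|$.

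For generalized Whittaker data we can compute $r_\psi(M)$. Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple in $\g$, and let $\g_j$ be the $j$-eigenspace of $\ad h$. Let $\varphi\in\g^*$ be the Killing form pairing with $f$, and put $\cO=G_\C\varphi$. Choose a Lagrangian subspace $\mathfrak s\subset\g_1$ for the form $\varphi([\cdot,\cdot])$, and set
\begin{equation}\label{=datum}
\fu=\mathfrak s\oplus\g_{\geq2},\qquad\psi=\varphi|_\fu .
\end{equation}

\begin{introthm}\label{thm:Dim}
Let $(\fu,\psi)$ be as in \eqref{=datum}. Suppose that $\AV(M)$ meets no orbit strictly larger than $\cO$ in the closure order. Let $\cO_1,\dots,\cO_s$ be the $K_\C$-orbits in $\cO\cap\AV(M)$, and let $m_i$ be the multiplicity of $\overline{\cO_i}$ in the associated cycle of $M$. Then
\[
r_\psi(M)=\sum_i m_id_i,
\]
where $d_i$ is the finite number of points of $\cO_i\cap g(\varphi+\fu^\perp)$ for generic $g\in G_\C$.
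\end{introthm}

The numbers $d_i$ do not depend on $M$. The formula is a $K$-finite counterpart of the multiplicity formula of M\oe glin and Waldspurger for $p$-adic groups \cite{MW}.

One would most like \eqref{=GS} itself to hold for every unipotent datum, or at least for nilradicals of real parabolic subgroups. Both implications fail, and no other condition on the associated cycle can take their place.

\begin{introthm}\label{thm:CEx}
\begin{enumerate}[(a)]
\item Let $G=Sp(4,\R)$ and let $\fu$ be the nilradical of the Siegel parabolic. There are a unitary character $\psi$ of $\fu$ and Harish-Chandra modules $M,M'$ with the same associated cycle such that $\Phi_\psi(M)\neq\emptyset$, $Wh'_\psi(M)=0$ and $Wh'_\psi(M')\neq0$.
\item Let $G=SL(3,\R)$ and let $\fu$ be the nilradical of a maximal parabolic. There are $\psi$ and $M$ with $\Phi_\psi(M)=\emptyset$ and $Wh'_\psi(M)\neq0$.
\end{enumerate}
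\end{introthm}

Finally, let $P=LU\supset AN$ be a parabolic subgroup with $\theta$-stable Levi factor $L$, and identify $\fl^*$ with $(\fu+\theta\fu)^\perp$. For a Casselman-Wallach representation $\pi$ of $G$, let $\pi_P=\pi/\overline{\fu\pi}$ be its Jacquet restriction and $\WF(\pi)$ its wave-front set.

\begin{introthm}\label{thm:Jac}
We have $\AV_\fl(M/\fu M)=\AV(M)\cap\fl^*$. If $G$ is linear, then $\WF(\pi_P)=\WF(\pi)\cap\fl^*$ for every $\pi$.
\end{introthm}

The second equality answers a question of \cite[\S4.5]{GS}. It is proved there when $G$ is quasi-split and $L$ is a product of general linear groups.

\begin{remark*}
The set $G^\circ$ in Theorem \ref{thm:Wh} comes from generic freeness, and we do not describe it explicitly. We make no claim about the continuity of the functionals.
\end{remark*}

\subsection{Structure of the paper}

In \cite[\S2.1]{GS} the criterion \eqref{=GS} is viewed as a non-commutative analog of Nakayama's lemma. In characteristic $p$ an enveloping algebra is finite over its $p$-center, and the commutative lemma applies directly. Section \ref{sec:Prel} collects what we need about the $p$-center and about reduction modulo $p$.

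In section \ref{sec:PfMain} we show that the support of a suitable reduction of $M$ over the $p$-center is the reduction of $\AV(M)$. The reason is that this support is a union of nilpotent $K_\C$-orbits, and such orbits are cones. We also show that the Dixmier map is compatible with reduction, and deduce Theorem \ref{thm:Main}.

For a general datum the coinvariants of $M$ need not commute with reduction. In section \ref{sec:PfWh} we assemble the coinvariants for all conjugates of the datum into one finitely generated $D$-module on $G_\C$. Generic freeness then leads to Theorems \ref{thm:Wh}\eqref{it:gen} and \ref{thm:Dim}, and a $p$-adic completion of the same $D$-module gives Theorem \ref{thm:Wh}\eqref{it:isol}. Theorems \ref{thm:CEx} and \ref{thm:Jac} are proved in sections \ref{sec:CEx} and \ref{sec:Jac}.

Several ideas come from earlier work. Premet \cite{Pre07} used reduction modulo $p$ to construct generalized Whittaker models of primitive ideals. Supports over the $p$-center were studied for $D$-modules by Kontsevich \cite{Kon} and Bitoun \cite{Bit}. For Harish-Chandra bimodules, reduction modulo $p$ appears in \cite{BL} and supports over the $p$-center in \cite{GTW}. Letting the subalgebra vary and studying the resulting $D$-module is the method of Beilinson and Bernstein \cite{BB} for Casselman's theorem.

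\section{Preliminaries}\label{sec:Prel}

\subsection{Supports and associated varieties}\label{subsec:Supp}

Let $\fq$ be a finite dimensional Lie algebra over an algebraically closed field, and let $\fm_\chi\subset S(\fq)$ be the maximal ideal of a point $\chi\in\fq^*$. Let $E$ be a finitely generated $S(\fq)$-module. By Nakayama's lemma, $\chi\in\Supp E$ if and only if $E\neq\fm_\chi E$. If $E$ is finitely generated over $S(\fq')$ for a subspace $\fq'\subset\fq$, then its support over $S(\fq')$ is the projection of $\Supp E$. For an irreducible component $X$ of $\Supp E$, we write $\ell_X(E)$ for the length of $E$ at the generic point of $X$.

For a finitely generated $U(\fq)$-module $E$ with a good filtration, put $\AV_\fq(E)=\Supp\gr E$ and $m_X(E)=\ell_X(\gr E)$. These do not depend on the filtration and are additive in exact sequences; see \cite[\S2]{Vog}. The associated cycle is $\sum_X m_X(E)[X]$. The same facts hold for good filtrations of $S(\fq)$-modules, with $\fq$ placed in any fixed positive degree.

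\begin{lemma}\label{lem:Cone}
Let $E$ be an $S(\fq)$-module with such a good filtration. Then $\Supp\gr E=\Cone(\Supp E)$. If $\Supp E$ is a cone, then $\ell_X(\gr E)=\ell_X(E)$ for each of its components $X$.
\end{lemma}

\begin{proof}
Choose a finite chain of submodules of $E$ whose quotients are coordinate rings of irreducible varieties $Y\subset\Supp E$. For each quotient the first assertion is the definition of the asymptotic cone. Now let $\Supp E$ be a cone, so that its components are cones. If $Y$ is a component, its ideal is homogeneous and its coordinate ring equals its own associated graded ring. Otherwise $\Cone(Y)$ is a subset of smaller dimension in some component, and contributes to no multiplicity.
\end{proof}

\subsection{Harish-Chandra modules}\label{subsec:HC}

The center of $\g$ acts locally finitely on $M$. Taking a generating subspace stable under it, we see that restriction to $[\g,\g]$ changes none of the associated cycles considered above. So we \emph{assume that $\g$ is semisimple}, except in the discussion of wave-front sets in section \ref{sec:Jac}. The action of $\fk$ on $M$ integrates to an algebraic action of $K_\C$, and $M$ is killed by an ideal $\mathfrak j$ of finite codimension in the center $Z(\g)$ of $U(\g)$.

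By \cite{KR}, $\cN_\theta$ is a finite union of $K_\C$-orbits. Each of them is stable under $\C^\times$ and has half the dimension of the $G_\C$-orbit containing it. The space $\fk^\perp\cap\fn^\perp$ corresponds to $\mathfrak a$ under the Killing form, so $\cN_\theta\cap\fn^\perp=\{0\}$. Hence $pr_{\fn^*}$ is finite on $\cN_\theta$, and $\gr M/\fn\gr M$ is finite dimensional.

\subsection{The $p$-center}\label{subsec:pCenter}

Let $\kk=\overline{\F}_p$ and let $\fq$ be a finite dimensional restricted Lie algebra over $\kk$. There is a ring homomorphism
\[
\zeta:S(\fq)\to U(\fq),\qquad \zeta(c)=c^p\ \ (c\in\kk),\qquad\zeta(x)=x^p-x^{[p]}\ \ (x\in\fq).
\]
It is injective, its image is central, and $U(\fq)$ is free of rank $p^{\dim\fq}$ over the image; see \cite{Jan}. We regard every finitely generated $U(\fq)$-module $E$ as an $S(\fq)$-module through $\zeta$, and denote its support by $\Supp_pE$. A simple module is finite dimensional and is supported at one point, its \emph{$p$-character}. By Nakayama's lemma,
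\begin{equation}\label{=Nak}
\chi\in\Supp_pE\iff E\text{ has a simple quotient with $p$-character }\chi .
\end{equation}

For a character $\psi$ of a subalgebra $\fu$, over any base ring, define the coinvariants
\[
C_\psi(E):=E\Big/\sum_{x\in\fu}(x-\psi(x))E .
\]
Thus $Wh'_\psi(M)=C_\psi(M)^*$.

\begin{lemma}\label{lem:pSupp}
Let $E$ be a finitely generated $U(\fq)$-module.
\begin{enumerate}[(a)]
\item \label{it:cone} $\AV_\fq(E)=\Cone(\Supp_pE)$. If $\Supp_pE$ is a cone, then $\ell_X(E)=p^{\dim X}m_X(E)$ for each of its components $X$.
\item \label{it:coinv} Let $\fu\subset\fq$ be a subalgebra on which the $p$-operation vanishes, and let $\psi$ be a character of $\fu$. Then $C_\psi(E)$ is a finitely generated $S(\fq)$-module with support $\{\chi\in\Supp_pE:\chi|_\fu=\psi\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Place $\fq\subset S(\fq)$ in degree $p$. Then $\zeta$ respects filtrations, and $\gr\zeta$ is the Frobenius map $a\mapsto a^p$ of $S(\fq)$, which is finite. So a good filtration of $E$ over $U(\fq)$ is good over $S(\fq)$. Restriction along Frobenius preserves supports, and multiplies the length at the generic point of $X$ by $[\kk(X):\kk(X)^p]=p^{\dim X}$. Now apply Lemma \ref{lem:Cone}.

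(b) Since $\zeta$ has central image, $C_\psi(E)$ is a quotient $S(\fq)$-module of $E$. For $x\in\fu$ we have
\begin{equation}\label{=pth}
\zeta(x-\psi(x))=(x-\psi(x))^p .
\end{equation}
These elements kill $C_\psi(E)$, which gives one inclusion. Conversely, let $\chi\in\Supp_pE$ restrict to $\psi$. Then $\bar E=E/\zeta(\fm_\chi)E$ is non-zero and finite dimensional. By \eqref{=pth} the elements $x-\psi(x)$ act on it as a Lie algebra of nilpotent operators. By Engel's theorem $C_\psi(\bar E)\neq0$, and this is the fiber of $C_\psi(E)$ at $\chi$.
\end{proof}

\subsection{Reduction modulo $p$}\label{subsec:Red}

Any finite collection of complex varieties, Lie algebras, finitely presented modules and maps between them has a model over a finitely generated subring $R\subset\C$. A subscript denotes base change of the model. By Cassels' embedding theorem \cite{Css}, for infinitely many primes $p$ there is an injective ring homomorphism $R\to\Z_p$. In each proof we first enlarge $R$ finitely many times, and then choose such an embedding with $p>\dim\g$. This gives maps
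\begin{equation}\label{=emb}
R\hookrightarrow\Z_p\to\F_p\subset\kk .
\end{equation}
A statement holds \emph{for large $R$} if it holds for all choices \eqref{=emb} as soon as $R$ contains a suitable finite set. We use two standard principles.

\smallskip\noindent
\emph{Transfer.} A first order statement in the language of rings, with parameters in $R$, that is true in $\C$ is true in $\kk$ for large $R$. This follows from quantifier elimination for algebraically closed fields. Likewise integrality, smoothness and dimension of varieties, and \'etaleness of a map at a given point, are preserved for large $R$ \cite[\S9, \S17.7]{EGA}. In particular, two subvarieties whose reductions agree for large $R$ are equal.

\smallskip\noindent
\emph{Generic freeness.} Let $B$ be a Noetherian domain, contained in the degree zero part of a non-negatively filtered ring whose associated graded ring is a finitely generated commutative $B$-algebra. Let $E$ be a module over this ring with a good filtration. Then there is $0\neq\delta\in B$ such that every graded piece of $(\gr E)[1/\delta]$ is free over $B[1/\delta]$ \cite[Theorem 14.4]{Eis}. Hence $E[1/\delta]$ is free as well.

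\begin{lemma}\label{lem:Red}
Let $E_R$ be a finitely generated $U(\fq_R)$-module and let $E=E_\C$. For large $R$ we have $\AV(E_\kk)=\AV(E)_\kk$, with the same multiplicities. Also $\Cone(X_\kk)=\Cone(X)_\kk$ for a given closed $X\subset\fq^*$ and large $R$.
\end{lemma}

\begin{proof}
By generic freeness we may assume that the graded pieces of $\gr E_R$ are free over $R$. Then $\gr$ commutes with base change. Choose a finite chain of submodules of $\gr E$ with quotients $\C[X_j]$, where the $X_j$ are integral. For large $R$ the chain is defined over $R$ and has $R$-free quotients. So it reduces to a chain in $\gr E_\kk$ with quotients $\kk[X_{j,\kk}]$. By transfer the $X_{j,\kk}$ are integral and satisfy the same inclusions as the $X_j$. This proves the first assertion. The second is the case where $\fq$ is abelian and $E=\C[X]$.
\end{proof}

We now fix our models. For $\g$ and $G_\C$ we take the Chevalley forms, and we write $\mathbf G$ for the resulting group scheme. For large $R$ the adjoint representation of $\g_\kk$ is faithful. If $(\fu,\psi)$ is a given unipotent datum, then $(\ad x)^{\dim\g}=0$ for all $x\in\fu_\kk$ by transfer. Therefore \emph{the $p$-operation vanishes on $\fu_\kk$}.

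Choose a finite dimensional $K_\C$-stable generating subspace $M^0\subset M$, and write
\[
M=(U(\g)\otimes M^0)/U(\g)W .
\]
Here $W$ is a finite dimensional $K_\C$-stable space of relations, which we choose to contain $x\otimes v-1\otimes xv$ for all $x\in\fk$ and $v\in M^0$. Take a smooth model $\mathbf K$ of $K_\C$, together with models of the homomorphism $K_\C\to G_\C$ and of the representations $M^0$ and $W\subset U(\g)\otimes M^0$. The same presentation then defines $M_R$. We may assume that $M_R$ is free over $R$.

Filter $M$ using $M^0$. By \S\ref{subsec:HC} we have $\gr_jM=\fn\gr_{j-1}M$ for some $j$. For large $R$ this also holds for $M_R$. It then holds in all higher degrees, because $\gr M_R$ is generated in degree zero. Thus \emph{$M_R$ is finitely generated over $U(\fn_R)$}.

\section{Proof of Theorem \ref{thm:Main}}\label{sec:PfMain}

We deduce the theorem from the next two statements, which are proved in \S\ref{subsec:PfKey} and \S\ref{subsec:PfDix}.

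\begin{prop}\label{prop:Key}
For large $R$ we have $\Supp_pM_\kk=\AV(M)_\kk$. Moreover, for every component $X$ of $\AV(M)$, we have $\ell_{X_\kk}(M_\kk)=p^{\dim X}m_X(M)$.
\end{prop}

Let $a_1,\dots,a_n$ generate the two-sided ideal $I\subset U(\fn)$ as a left ideal. For large $R$ they generate a left ideal $I_R\subset U(\fn_R)$ that is also two-sided. Let $I_\kk$ be the ideal it generates in $U(\fn_\kk)$.

\begin{lemma}\label{lem:Dix}
For large $R$, a simple $U(\fn_\kk)$-module is killed by $I_\kk$ if and only if its $p$-character lies in $\Dix(I)_\kk$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
The set $Y=pr_{\fn^*}(\AV(M))\cap\Dix(I)$ is closed by \S\ref{subsec:HC}. The module $E_R=M_R/I_RM_R$ is finitely generated over $U(\fn_R)$, and its base changes are $M/IM$ and $M_\kk/I_\kk M_\kk$.

By Proposition \ref{prop:Key} and \S\ref{subsec:Supp}, the $p$-support of $M_\kk$ as an $\fn_\kk$-module is $pr_{\fn^*}(\AV(M))_\kk$. The simple quotients of $E_\kk$ are the simple $\fn_\kk$-quotients of $M_\kk$ that are killed by $I_\kk$. So \eqref{=Nak} and Lemma \ref{lem:Dix} give $\Supp_pE_\kk=Y_\kk$. By Lemmas \ref{lem:Red} and \ref{lem:pSupp}\eqref{it:cone},
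\[
\AV_\fn(M/IM)_\kk=\AV(E_\kk)=\Cone(Y_\kk)=\Cone(Y)_\kk .
\]
By transfer, $\AV_\fn(M/IM)=\Cone(Y)$. Taking $I=I_\lambda$, we see that $M/I_\lambda M\neq0$ if and only if $N_\C\lambda$ meets $pr_{\fn^*}(\AV(M))$. This is \eqref{=supp}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:Key}}\label{subsec:PfKey}

Put $\Sigma=\Supp_pM_\kk$. By Lemmas \ref{lem:pSupp}\eqref{it:cone} and \ref{lem:Red}, it suffices to show that $\Sigma$ is a cone. By transfer, every $\mathbf K(\kk)$-orbit in $(\cN_\theta)_\kk$ is stable under $\kk^\times$. The group $\mathbf K(\kk)$ acts on $M_\kk$ compatibly with its action on $U(\g_\kk)$, so it preserves $\Sigma$. It remains to show that $\Sigma\subset\fk_\kk^\perp\cap\cN_\kk$.

Let $x\in\fk_\kk$. Differentials of homomorphisms of algebraic groups respect the $p$-operation, so $\zeta(x)$ kills $M^0_\kk$. Being central, it kills $M_\kk$. Hence $\Sigma\subset\fk_\kk^\perp$.

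Let $\fh\oplus\fn_+$ be the Borel subalgebra attached to the Chevalley basis. The algebra $U(\fh)$ is finite over $Z(\g)$ through the Harish-Chandra projection. So for every simple coroot $h$ there is a monic polynomial $q_h$ with
\begin{equation}\label{=qh}
q_h(h)\in U(\g)\fn_++U(\g)\mathfrak j .
\end{equation}
Take $R$ so large that it contains all roots of the $q_h$, that generators of $\mathfrak j$ are defined over $R$, and that \eqref{=qh} holds over $R$. These generators kill $M_R$ and are $\mathbf G$-invariant.

Let $\chi\in\Sigma$. By \eqref{=Nak} there is a simple $U(\g_\kk)$-module $V$ with $p$-character $\chi$ that is killed by the generators of $\mathfrak j$. The last property is preserved when $V$ is twisted by an element of $\mathbf G(\kk)$. Every element of $\g^*$ is conjugate into $\fn_+^\perp$, so by transfer we may assume that $\chi$ vanishes on $\fn_{+,\kk}$. Then $\fn_{+,\kk}$ acts on $V$ by nilpotent operators, and so it kills some $\fh_\kk$-eigenvector $v\neq0$.

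By \eqref{=qh}, the eigenvalue $c$ of $h$ on $v$ is a root of $q_h$. Since $R$ maps to $\F_p$, we have $c\in\F_p$. As $h^{[p]}=h$, we get $\chi(h)^p=c^p-c=0$. Thus $\chi$ vanishes on the Borel subalgebra, and $\chi\in\cN_\kk$. \qed

\subsection{Proof of Lemma \ref{lem:Dix}}\label{subsec:PfDix}

Let $U^j$ be the standard filtration of $U(\fn)$. For $\lambda\in\fn^*$ consider the following condition.

\smallskip\noindent
$(*_j)$ There is a subalgebra $\fu\subset\fn$ with $\lambda([\fu,\fu])=0$ such that, with $L^j=\sum_{x\in\fu}U^j(x-\lambda(x))$, one of the following holds:
\begin{enumerate}[(i)]
\item $\lambda\in\Dix(I)$ and $a_1,\dots,a_n\in L^j$;
\item $\lambda\notin\Dix(I)$ and $1\in L^j+\sum_iU^ja_i$.
\end{enumerate}

\smallskip
Every $\lambda$ satisfies $(*_j)$ for some $j$. Indeed, let $\fu$ be a polarization, and let $v$ be the canonical generator of the simple module $E=U(\fn)\otimes_{U(\fu)}\C_\lambda$. If $\lambda\in\Dix(I)$ then $a_iv=0$ for all $i$, which gives (i). Otherwise $Iv=IE=E$ contains $v$, which gives (ii).

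For fixed $j$ the condition is first order, so it defines a constructible subset of $\fn^*$. These subsets increase with $j$ and cover $\fn^*$. Since $\C$ is uncountable, one of them is all of $\fn^*$. By transfer, for this $j$ and large $R$, every element of $\fn_\kk^*$ satisfies $(*_j)$ over $\kk$.

Now let $V$ be a simple $U(\fn_\kk)$-module with $p$-character $\chi$, and let $\fu\subset\fn_\kk$ be given by $(*_j)$ for $\chi$. By \eqref{=pth} and Engel's theorem there is $0\neq v\in V$ with $xv=\chi(x)v$ for all $x\in\fu$. Hence $L^jv=0$. In case (i) we get $I_\kk v=0$, and so $I_\kk V=I_\kk U(\fn_\kk)v=0$. In case (ii) we get $v\in I_\kk v$, and so $I_\kk V\neq0$. \qed

\section{Proof of Theorems \ref{thm:Wh} and \ref{thm:Dim}}\label{sec:PfWh}

\subsection{The $D$-module of coinvariants}

Fix a unipotent datum $(\fu,\psi)$ defined over $R$. For $y\in\g$ let $\partial_y$ be the vector field on $G_\C$ given by $(\partial_ya)(g)=\frac{d}{dt}a(e^{-ty}g)|_{t=0}$. Let $D_R$ be the ring $R[\mathbf G]\otimes_RU(\g_R)$ with the relations $[y,a]=\partial_ya$. Its associated graded ring is $R[\mathbf G]\otimes_RS(\g_R)$. The formula
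\[
y(a\otimes m)=\partial_ya\otimes m+a\otimes ym
\]
makes $R[\mathbf G]\otimes_RM_R$ a $D_R$-module, generated by $1\otimes M^0_R$.

View the elements of this module as $M$-valued functions $F$ on the group. For $x\in\fu_R$ put $(\tilde xF)(g)=(\Ad(g)x)F(g)$. The operator $\tilde x$ commutes with $D_R$, because $\partial_y(\Ad(g)x)=-[y,\Ad(g)x]$. Therefore
\[
\cW_R:=(R[\mathbf G]\otimes_RM_R)\Big/\sum_{x\in\fu_R}\operatorname{Im}(\tilde x-\psi(x))
\]
is a finitely generated $D_R$-module. For every commutative $R$-algebra $R'$ and every $g\in\mathbf G(R')$, the fiber of $\cW_R$ at $g$ is $C_{g\psi}(M_{R'})$.

By generic freeness there is $0\neq\delta\in R[\mathbf G]$ such that $\cW_R[1/\delta]$ is free over $R[\mathbf G][1/\delta]$, of some rank $r\leq\infty$. Define
\[
G^\circ=\{g\in G_\C:\delta(g)\neq0\}.
\]
Given $g\in G^\circ$, enlarge $R$ so that $g\in\mathbf G(R)$ and $\delta(g)\in R^\times$. Then
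\begin{equation}\label{=rank}
\dim Wh'_{g\psi}(M)=r=\dim_\kk C_{g\psi}(M_\kk).
\end{equation}

\subsection{Proof of Theorem \ref{thm:Wh}\eqref{it:gen}}

Let $g\in G^\circ$. By Proposition \ref{prop:Key} and Lemma \ref{lem:pSupp}\eqref{it:coinv}, $C_{g\psi}(M_\kk)$ is a finitely generated $S(\g_\kk)$-module with support $\Phi_{g\psi}(M)_\kk$. Such a module is zero if and only if its support is empty, and it is finite dimensional if and only if its support is finite. The two equivalences now follow from \eqref{=rank} and transfer.

It remains to show that $\dim Wh'_{g\psi}(M)\leq r$ for every $g\in G_\C$. We may assume that $r<\infty$. Write $D=D_\C$ and $\cW=\cW_\C$. Let $\fm_g\subset\C[G_\C]$ be the maximal ideal of $g$, let $\widehat B$ be the completion of $\C[G_\C]$ at $g$, and let $Q$ be the field of fractions of $\widehat B$. Taylor expansion identifies the $D$-module $\widehat B$ with $(D/\fm_gD)^*$. Hence
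\[
\Hom_D(\cW,\widehat B)=(\cW/\fm_g\cW)^*=Wh'_{g\psi}(M).
\]
This space lies in $\Hom_{\C[G_\C]}(\cW,Q)$, which has dimension $r$ over $Q$. So it suffices to show that $\C$-linearly independent $D$-homomorphisms $\phi_i:\cW\to\widehat B$ are independent over $Q$.

Suppose not, and take a shortest relation $\sum c_i\phi_i=0$ with $c_1=1$. Applying $\partial_y$ and using $D$-linearity gives the shorter relation $\sum(\partial_yc_i)\phi_i=0$. So all $\partial_yc_i$ vanish and the $c_i$ are constants, a contradiction. \qed

\begin{cor}\label{cor:Par}
Let $P=LU$ be a parabolic subgroup of $G$, let $L_\C\subset G_\C$ be the connected subgroup corresponding to $\fl$, and let $\omega$ be an $L_\C$-orbit of characters of $\fu$. The following are equivalent:
\begin{enumerate}[(i)]
\item $Wh'_\psi(M)\neq0$ for some $\psi\in\omega$;
\item $Wh'_\psi(M)\neq0$ for all $\psi$ in a dense open subset of $\omega$;
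\item $pr_{\fu^*}(\AV(M))\cap\omega$ is dense in $\omega$.
\end{enumerate}
\end{cor}

\begin{proof}
Fix $\psi\in\omega$. Both $\dim Wh'_{g\psi}(M)$ and $|\Phi_{g\psi}(M)|$ depend only on the double coset $K_\C\,g\exp(\fu)$. Since $\g=\fk+\fl+\fu$, this coset meets $G^\circ$ for all $g$ in a dense open subset of $L_\C$. Now apply Theorem \ref{thm:Wh}\eqref{it:gen}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Wh}\eqref{it:isol}}

Here the identity element need not lie in $G^\circ$, so we have to lift functionals from characteristic $p$. We do this with the following lemma.

\begin{lemma}\label{lem:Lift}
Let $E\neq0$ be a finitely generated module over $\Z_p[[t]]=\Z_p[[t_1,\dots,t_n]]$ without $p$-torsion. Suppose that its annihilator $\mathfrak i$ is stable under all $\partial/\partial t_i$. Then $E/(t)E$ has positive rank over $\Z_p$.
\end{lemma}

\begin{proof}
If $pa\in\mathfrak i$ then $a\in\mathfrak i$. Hence $\mathfrak i$ is stable under the divided derivatives $\partial^\alpha/\alpha!$, which preserve $\Z_p[[t]]$. Suppose that $0\neq a\in\mathfrak i$. After dividing $a$ by a power of $p$, the coefficient of some $t^\alpha$ in $a$ is a unit. Then $\partial^\alpha a/\alpha!\in\mathfrak i$ is invertible, which is impossible since $E\neq0$. So $\mathfrak i=0$.

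If $E/(t)E$ had rank zero, then $p^mE\subset(t)E$ for some $m$. By the Cayley-Hamilton theorem, $\mathfrak i$ would contain a series whose constant term is a power of $p$. This is a contradiction.
\end{proof}

Let $\xi_1,\dots,\xi_s$ be the isolated points of $\Phi_\psi(M)$. Take $R$ so large that they are defined over $R$, that they reduce to distinct isolated points of $\Phi_\psi(M)_\kk$, and that $\cW_R$ is free over $R$. Base change along $R\hookrightarrow\Z_p$, and write
\[
B=\Z_p[\mathbf G],\qquad D=D_{\Z_p},\qquad\cW=\cW_{\Z_p}.
\]
The ring $D$ is Noetherian, and $\cW$ has no $p$-torsion. Let $\fe=(b_1,\dots,b_l)\subset B$ be the ideal of the unit section, and put $\fm=(p,\fe)$. The $\fm$-adic completion of $B$ is $\widehat B\cong\Z_p[[t]]$, with $\fe\widehat B=(t)$. We have
\[
\cW/\fe\cW=C_\psi(M_{\Z_p}),\qquad H:=\cW/\fm\cW=C_\psi(M_{\F_p}).
\]
Fix one of the isolated points, and call it $\xi$.

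\smallskip\noindent
\emph{Step 1: completion at $\xi$.} Let $y$ run through the Chevalley basis, so that $y^{[p]}$ is $0$ or $y$. Let $J\subset D$ be the two-sided ideal generated by
\[
p,\qquad b_1^p,\dots,b_l^p,\qquad z_y:=y^p-y^{[p]}-\xi(y).
\]
Modulo $p$, derivations kill $p$-th powers, and $\partial_y^p=\partial_{y^{[p]}}$. Hence the $b_i^p$ and the $z_y$ are central in $D/pD$. For the same reason $z_y$ acts on $\F_p[\mathbf G]\otimes M_{\F_p}$ as $1\otimes\zeta(y-\xi(y))$.

The ring $D/J$ is finite, and therefore so are the modules $\cW_j=\cW/J^j\cW$. Since $J$ contains a power of $\fm$, the limit
\[
\widehat\cW_\xi=\varprojlim\cW_j
\]
is a module over $\widehat B$. The elements $y$ act on it and satisfy the Leibniz rule.

In a Noetherian ring, an ideal generated by a centralizing sequence has the Artin-Rees property \cite[\S4.2]{MR}. Apply this to $J$ and the submodule $p\cW\cong\cW$ of $\cW$. It shows that for every $i$ there is $j$ such that $pw\in J^j\cW$ implies $w\in J^i\cW$. Thus $\widehat\cW_\xi$ has no $p$-torsion.

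\smallskip\noindent
\emph{Step 2: finite generation.} Let $(z)$ be the ideal generated by the $z_y$ in the $p$-center of $U(\g_{\F_p})$. Then $\cW_j/\fm\cW_j=H/(z)^jH$. By Proposition \ref{prop:Key} and Lemma \ref{lem:pSupp}\eqref{it:coinv}, the reduction of $\xi$ is an isolated point of the support of $H\otimes\kk$. So for large $j$ the space $H/(z)^jH$ is a fixed non-zero finite dimensional quotient $H_\xi$ of $H$.

Inverse limits of finite groups are exact and $\fm$ is finitely generated, so $\widehat\cW_\xi/\fm\widehat\cW_\xi=H_\xi$. Lifts of a basis of $H_\xi$ generate every $\cW_j$ over $B$, since $\fm$ acts nilpotently on $\cW_j$. By compactness they generate $\widehat\cW_\xi$ over $\widehat B$.

\smallskip\noindent
\emph{Step 3: conclusion.} By the Leibniz rule, the annihilator of $\widehat\cW_\xi$ in $\widehat B$ is stable under the $\partial_y$. These form a basis of the vector fields on $\mathbf G$, so the annihilator is stable under the $\partial/\partial t_i$. By Lemma \ref{lem:Lift}, the finitely generated $\Z_p$-module $\widehat\cW_\xi/\fe\widehat\cW_\xi$ has positive rank.

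Now consider the natural map
\[
C_\psi(M_{\Z_p})\to\bigoplus_{i=1}^s\widehat\cW_{\xi_i}/\fe\widehat\cW_{\xi_i}.
\]
Modulo $p$ it is the map $H\to\bigoplus H_{\xi_i}$, which is onto by the Chinese remainder theorem. So the map itself is onto by Nakayama's lemma, and $\dim_{\Q_p}C_\psi(M_{\Q_p})\geq s$. Both $C_\psi(M_{\Q_p})$ and $C_\psi(M)$ are obtained by extension of scalars from one vector space over the field of fractions of $R$. Hence $\dim Wh'_\psi(M)\geq s$. \qed

\subsection{Proof of Theorem \ref{thm:Dim}}

Put $d=\dim\fu=\frac12\dim\cO$. Each $\cO_i$ has dimension $d$. It is open in $\AV(M)$, since a different $K_\C$-orbit containing $\cO_i$ in its closure would lie in a $G_\C$-orbit strictly larger than $\cO$.

We first describe the generic fiber. The maps $\xi\mapsto t^2\Ad^*(t^h)\xi$ preserve $\varphi+\fu^\perp$ and every nilpotent orbit, and they contract $\varphi+\fu^\perp$ to $\varphi$ as $t\to0$. This has two consequences. First, every nilpotent orbit meeting $\varphi+\fu^\perp$ has $\cO$ in its closure. So $\Phi_{g\psi}(M)\subset\bigcup\cO_i$ for all $g$. Second, the stabilizer of $\varphi$ lies in $\g_{\leq0}$ and so meets $\fu$ trivially, and hence the same is true of every point of $\varphi+\fu^\perp$. This means that $pr_{\fu^*}:\cO\to\fu^*$ is a submersion along $Y=\cO\cap(\varphi+\fu^\perp)$. Thus $Y$ is smooth of dimension $d$.

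By Kleiman's theorem \cite{Kle}, applied in the homogeneous space $\cO$, a generic translate $gY$ meets each $\cO_i$ transversally, and so in finitely many points. Choose such a generic $g$ in $G^\circ$, and replace the datum by its conjugate under $g$. Then $\Phi_\psi(M)$ has $d_i$ points in $\cO_i$, and $pr_{\fu^*}:\cO_i\to\fu^*$ is \'etale at each of them. By transfer the same holds over $\kk$.

By \eqref{=rank}, $r_\psi(M)$ is the dimension of $C_\psi(M_\kk)$. This module is the direct sum of its localizations at the points of $\Phi_\psi(M)_\kk$. Fix such a point $\xi\in\cO_{i,\kk}$, and let $E$ be the localization of the $S(\g_\kk)$-module $M_\kk$ at $\xi$. It is still a $U(\g_\kk)$-module, and we must show that
\begin{equation}\label{=local}
\dim C_\psi(E)=m_i .
\end{equation}

The Cohen-Macaulay locus of the $S(\g_\kk)$-module $M_\kk$ is open and $\mathbf K(\kk)$-stable. It contains the generic point of $\cO_{i,\kk}$, because this orbit is open in the support. Hence $E$ is Cohen-Macaulay of dimension $d$.

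Let $x_1,\dots,x_d$ be a basis of $\fu_\kk$. By \'etaleness, the functions $x_j-\psi(x_j)$ generate the maximal ideal of the local ring of $\cO_{i,\kk}$ at $\xi$. So they form a system of parameters for $E$, and hence an $E$-regular sequence. The length of the quotient
\[
\bar E=E\Big/\sum_j\zeta(x_j-\psi(x_j))E
\]
is therefore the multiplicity of $E$ with respect to these parameters. By the associativity formula for multiplicities \cite[\S4.7]{BH}, this is the length of $E$ at the generic point of $\cO_{i,\kk}$. By Proposition \ref{prop:Key}, $\dim\bar E=p^dm_i$.

The space $\bar E$ is a module over $\bar U=U(\fu_\kk)/\big((x_j-\psi(x_j))^p\big)$. This algebra has dimension $p^d$. By \eqref{=pth} and Engel's theorem it is local, and its radical $\mathfrak r$ is generated by the $x_j-\psi(x_j)$. We claim that $\bar E$ is free over $\bar U$. Freeness of this kind goes back to Premet \cite{Pre95}, and here it has a short proof.

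The $U(\fu_\kk)$-module $E$ has the standard free resolution $U(\fu_\kk)\otimes\Lambda^\bullet\fu_\kk\otimes E$ of length $d$. It is also a free resolution over $S(\fu_\kk)$, acting through $\zeta$. Since our sequence is $E$-regular, the resolution stays exact modulo the $\zeta(x_j-\psi(x_j))$. So $\bar E$ has finite projective dimension over $\bar U$. If this dimension were positive, the last map of a minimal free resolution would embed a non-zero free module into $\mathfrak rF$, with $F$ free. This is impossible, since $\mathfrak r$ is nilpotent and so $a\mathfrak r=0$ for some $0\neq a\in\bar U$.

Thus $\bar E\cong\bar U^{m_i}$, and $C_\psi(E)=\bar E/\mathfrak r\bar E$ has dimension $m_i$. This proves \eqref{=local}. \qed

\begin{example}
Let $G=Sp(2n,\R)$ and let $\cO$ have Jordan type $(2^n)$, so that $\fu$ is the Siegel nilradical. Identify $\g^*$ with $\g$. Then $\fk^\perp$ consists of the symmetric matrices in $\g$, and $\psi$ is an invertible symmetric $n\times n$ matrix. As in Corollary \ref{cor:Par}, taking $g$ generic amounts to taking $\psi$ generic. The elements of $\cO$ lying over $\psi$ are
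\[
\begin{pmatrix}y\psi&-y\psi y\\ \psi&-\psi y\end{pmatrix},\qquad y=y^t .
\]
Such a matrix is symmetric if and only if $y$ commutes with $\psi$ and $y^2=-1$. For generic $\psi$ there are $2^n$ solutions. The $K_\C$-orbit $\cO_a$ of a solution is determined by the multiplicity $a$ of $\sqrt{-1}$ as an eigenvalue of $y$. So if $\AV(M)\subset\overline\cO$, then $\dim Wh'_\psi(M)=\sum_a\binom na m_a$ for generic $\psi$, where $m_a=0$ if $\cO_a\not\subset\AV(M)$.
\end{example}

\section{Counterexamples to stronger statements}\label{sec:CEx}

In this section we prove Theorem \ref{thm:CEx}. Let $G$ be $Sp(4,\R)$ or $SL(3,\R)$, acting on $\R^n$ with $n=4$ or $3$. Then $\g$ acts on functions by linear vector fields. Let $q$ be the sum of the squares of the coordinates. For $s\in\C$ put
\[
M_s=\bigcup_jM_s^j,\qquad M_s^j=\{Fq^{s-j}:F\text{ is a homogeneous polynomial of degree }2j\}.
\]
This is the Harish-Chandra module of even functions on $\R^n\setminus\{0\}$ that are homogeneous of degree $2s$.

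The quotient $M_s^j/M_s^{j-1}$ is the degree $2j$ part of the coordinate ring of the complex cone $\{q=0\}$. An element $X\in\g$ maps it to the next quotient by multiplication by $(s-j)X(q)$. For $j>|s|$ the scalars $s-j$ can be removed by rescaling. The quadrics $X(q)$ have no common zero other than $0$, since $\g v=\C^n$ for $v\neq0$. It follows that the filtration is good, that the associated cycle of $M_s$ does not depend on $s$, and that
\begin{equation}\label{=AVMs}
\AV(M_s)=\{X\mapsto X(q)(v)\ :\ v\in\C^n,\ q(v)=0\}.
\end{equation}

\subsection{The group $Sp(4,\R)$}

Let $x_1,x_2,y_1,y_2$ be symplectic coordinates. Put $x_\pm=x_1\pm ix_2$ and $y_\pm=y_1\pm iy_2$, so that $q=x_+x_-+y_+y_-$. The Siegel nilradical is spanned by
\[
X_+=x_+\partial_{y_-},\qquad X_-=x_-\partial_{y_+},\qquad X_0=x_+\partial_{y_+}+x_-\partial_{y_-}.
\]
Define a unitary character by $\psi(X_\pm)=0$ and $\psi(X_0)=i$. The point $x_+=1$, $y_-=i$, $x_-=y_+=0$ in \eqref{=AVMs} shows that $\Phi_\psi(M_s)\neq\emptyset$.

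All linear vector fields preserve $M_s$. The operators $d_\pm=x_\pm\partial_{x_\pm}+y_\pm\partial_{y_\pm}$ are diagonalizable on $M_s$, with eigenvalues in $s+\Z$. We have the identity of operators
\[
x_+\partial_{y_+}\circ(d_-+1)=X_-\circ x_+\partial_{x_-}+X_+\circ y_-\partial_{y_+},
\]
and the same identity with the subscripts $+$ and $-$ exchanged. If $s\notin\Z$ then $d_\pm+1$ are invertible, so $X_0M_s\subset X_+M_s+X_-M_s$. Hence $Wh'_\psi(M_s)=0$.

Now let $s=-1$. The restriction of $F\in M_{-1}$ to $x_+=1$, $x_-=0$ is a Laurent polynomial in $y_+,y_-$. Put
\[
\phi(F)=\frac1{(2\pi i)^2}\oint_{|y_+|=1}\oint_{|y_-|=1}e^{-iy_+}\,F|_{x_+=1,\,x_-=0}\;dy_-\,dy_+ .
\]
The function $X_-F$ restricts to zero. Integration by parts gives $\phi(X_+F)=0$ and $\phi(X_0F)=i\phi(F)$. Also $\phi(q^{-1})=1$. This proves part (a), with $M=M_{1/2}$ and $M'=M_{-1}$.

\subsection{The group $SL(3,\R)$}

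Write $q=x_0^2+x_+x_-$. The vector fields $X_\pm=x_0\partial_{x_\pm}$ span the nilradical of a maximal parabolic. Let $\psi(X_+)=1$ and $\psi(X_-)=0$. By \eqref{=AVMs}, a point of $\Phi_\psi(M_s)$ would give a solution of
\[
x_0x_-=1,\qquad x_0x_+=0,\qquad x_0^2+x_+x_-=0 .
\]
There is none, so $\Phi_\psi(M_s)=\emptyset$. On the other hand, for $F\in M_{-1}$ put
\[
\phi(F)=\frac1{(2\pi i)^2}\oint_{|x_+|=1}\oint_{|x_-|=2}e^{-x_+}\,F|_{x_0=1}\;dx_-\,dx_+ .
\]
The integrand is holomorphic near the torus of integration, so integration by parts shows that $\phi\in Wh'_\psi(M_{-1})$. For $F=q^{-1}$ the inner residue is $1/x_+$, and $\phi(q^{-1})=1$. This proves part (b). \qed

\section{Application to the Jacquet restriction}\label{sec:Jac}

\begin{proof}[Proof of Theorem \ref{thm:Jac}]
An element of $\fk^\perp$ that vanishes on $\fu$ also vanishes on $\theta\fu$. Hence
\[
Y:=\AV(M)\cap\fu^\perp=\AV(M)\cap\fl^* .
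\]
Since $\fn\subset\fl+\fu$, the module $E_R=M_R/\fu_RM_R$ is finitely generated over $U(\fl_R)$. By Proposition \ref{prop:Key} and Lemma \ref{lem:pSupp}\eqref{it:coinv} with $\psi=0$, the support of $E_\kk$ over $S(\g_\kk)$ is $Y_\kk$. The Levi subalgebra $\fl_\kk$ is a restricted subalgebra of $\g_\kk$. So the $p$-support of $E_\kk$ as an $\fl_\kk$-module is the projection of $Y_\kk$, which is $Y_\kk$ itself. This set is a cone. Lemmas \ref{lem:pSupp}\eqref{it:cone} and \ref{lem:Red} now give $\AV_\fl(M/\fu M)=Y$.

For the second assertion let $M$ be the Harish-Chandra module of $\pi$. We use three known facts, which are collected in \cite[\S\S4.1, 4.2]{GS}.
\begin{enumerate}[(i)]
\item The Harish-Chandra module of $\pi_P$ is $M/\fu M$; see also \cite[Theorem 1.1]{XY}.
\item A real nilpotent orbit $\Omega$, viewed in the imaginary part of $\g^*$, lies in $\WF(\pi)$ if and only if its Kostant-Sekiguchi transform $\mathrm{KS}_G(\Omega)$ lies in $\AV(M)$ \cite{SV}. The same holds for $L$.
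\item For a real nilpotent $L$-orbit $\Omega$ we have $\mathrm{KS}_L(\Omega)\subset\mathrm{KS}_G(G\cdot\Omega)$.
\end{enumerate}
For a real nilpotent $L$-orbit $\Omega$, these facts and the first assertion give
\begin{align*}
\Omega\subset\WF(\pi_P)&\iff\mathrm{KS}_L(\Omega)\subset\AV(M)\cap\fl^*\\
&\iff\mathrm{KS}_G(G\cdot\Omega)\subset\AV(M)\iff\Omega\subset\WF(\pi).\qedhere
\end{align*}
\end{proof}

\end{document}
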